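\documentclass[reqno,12pt]{amsart}
\usepackage{mathtools,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bp}{\boxplus}
\newcommand{\tends}{\rightsquigarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{From the modular double to complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
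For $|b|=1$ the modular double of a quantum group has a principal series of Hilbert space representations. We prove that, in every simply-laced type, this series degenerates as $b\to\ii$ to the unitary principal series of the complex Lie group. The degeneration includes the tensor structure: the generators converge in all tensor products, and every bounded intertwiner of the complex group is a strong limit of exact quantum intertwiners. This establishes a connection anticipated by Belousov, Sarkissian and Spiridonov.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The unitary principal series of $SL(2,\C)$ acts on $L^2(\C)$ by
\begin{align}
\bigl(\pi_\eta(g^{-1})F\bigr)(t)=\frac{\eta(g_{11}+g_{12}t)^{-1}}{|g_{11}+g_{12}t|^{2}}\;
F\biggl(\frac{g_{21}+g_{22}t}{g_{11}+g_{12}t}\biggr),
\end{align}
where $\eta$ is a unitary character of $\C^\times$. Its Clebsch--Gordan and Racah coefficients are hypergeometric functions over the complex field \cite{DSS,N}. Hyperbolic hypergeometric functions play the same role for the modular double of $U_q(\mathfrak{sl}_2)$ \cite{F,PT}, which depends on a parameter $b$. As $b\to\ii$ the hyperbolic functions turn into the complex ones. This limit appeared in \cite{BMS}. It was established for Mellin--Barnes integrals in \cite{SS,DSS} and for some univariate Euler integrals in \cite{BSS}.

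Belousov, Sarkissian and Spiridonov conclude \cite{BSS} by suggesting that these limits reflect a connection between the two principal series, in rank one and in higher rank. A related problem is older. When Frenkel and Ip introduced the higher rank principal series of the modular double, they asked how classical representation theory can be recovered from it \cite{FI}. These representations have no limit as $b\to0$ \cite[Section 1.3]{I3}, although such a limit exists for the quantum plane \cite{I1}.

The goal of this paper is to prove that the connection exists, for $GL(n,\C)$ and for all complex groups of type $ADE$. We obtain two results in the limit $b\to\ii$ along the unit circle.
\begin{itemize}
\item In every tensor product of principal series, the generators of the modular double converge to the generators of the corresponding unitary representation of the complex group (Theorem~\ref{thm:gen}).
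\item The bounded intertwiners between tensor products of principal series of the complex group are exactly the limits of intertwiners of the modular double (Theorem~\ref{thm:int}).
\end{itemize}
Thus the whole tensor category generated by the principal series degenerates. To our knowledge neither statement was known, even in rank one.

The limit is singular, because $L^2(\R)$ has to turn into $L^2(\C)$. We compare the two spaces by restricting functions to the spiral $e^{2\pi b\R}$, which fills the plane as $b\to\ii$. The quantum dilogarithm then gives three convergent families of unitary operators, whose limits are the additive characters, the multiplicative characters of $1-t$, and the Fourier transform of $\C$. Strong convergence of unitary operators is preserved by products. So, in contrast with \cite{BSS}, no multiple integral has to be estimated. For the second theorem we construct a few exact quantum intertwiners and show that their limits generate all classical ones. No decomposition of quantum tensor products, such as those of \cite{PT,SSh} for real $b$, is used.

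Section~\ref{sec:functions} collects the special functions, and Section~\ref{sec:spiral} develops the rules for passing to the limit. The two theorems are proved in Sections~\ref{sec:gen} and~\ref{sec:int}. Section~\ref{sec:further} lists some open problems. The Appendices contain the limits of $q$-products and the exact operator identities.

\section{Properties of the special functions}\label{sec:functions}

\subsection{Complex case}
Every unitary character of $\C^\times$ has the form $\eta(t)=|t|^{\ii u}(t/|t|)^m$ with $m\in\Z$, $u\in\R$. All characters below are unitary. Put
\begin{align}
\psi(z)=e^{\bar z-z},\qquad
\gamma(\eta)=\Gamma\Bigl(\frac{1-m+\ii u}{2}\Bigr)\Big/\,\Gamma\Bigl(\frac{1-m-\ii u}{2}\Bigr).
\end{align}
A unitary representation of the additive group $\C$ has the form $s\mapsto\psi(sZ)$ for a unique normal operator $Z$, which we call its \emph{generator}.

We equip $\C^\times$ with the measure $d^2t/(2\pi|t|^2)$ and regard $F\in L^2(\C^\times)$ as the half-density $F(t)|t|^{-1}(d^2t)^{1/2}$ on $\C$. Substitutions always act on half-densities, so they are unitary. For a function $A$ on the characters, $A(\hat\eta)$ denotes the operator that multiplies the Mellin component $\eta(t)$ by $A(\eta)$. Tate's local functional equation \cite{T} reads
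\begin{align}
\bigl(\gamma(\hat\eta)F\bigr)(t)=\frac1{\pi|t|}\int_\C F(w)\,\psi(-w/t)\,\frac{d^2w}{|w|}.
\end{align}
In other words, $\gamma(\hat\eta)$ is the additive Fourier transform followed by $t\to1/t$. Hence the operators
\begin{align}\label{tate}
\gamma(\hat\eta)\,t\,\gamma(\hat\eta)^{-1},\qquad \gamma(\hat\eta)^{-1}(-1/t)\,\gamma(\hat\eta)
\end{align}
are the generators of the substitutions $t\to t/(1-st)$ and $t\to t-s$, respectively.

\subsection{Hyperbolic case}
Throughout the paper
\begin{align}
b=\eps+\ii\kappa,\qquad \kappa=\sqrt{1-\eps^2},\qquad q=e^{2\pi\ii\eps b}=-e^{\pi\ii b^2},\qquad q^c=e^{2\pi\ii\eps bc},
\end{align}
and all limits are taken as $\eps\to0^+$. This is the regime of \cite{BSS}, with $b=\sqrt{\omega_1/\omega_2}$. For real $x$, Faddeev's quantum dilogarithm is
\begin{align}
\Phi(x)=\Phi_b(x)=(qX;q^2)_\infty\big/\,\overline{(qX;q^2)_\infty},\qquad X=e^{2\pi bx},
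\end{align}
extended by continuity across the zeros of the product. It satisfies \cite{FKV}
\begin{align}\label{inversion}
|\Phi(x)|=1,\qquad \Phi(-\infty)=1,\qquad \Phi(x)\Phi(-x)=\Phi(0)^2e^{\pi\ii x^2}.
\end{align}

For self-adjoint operators we write $\{y,z\}=c$ if $e^{2\pi\ii sy}ze^{-2\pi\ii sy}=z+cs$ for all real $s$. Their sum is then defined by
\begin{align}\label{weyl}
e^{2\pi\ii s(y+z)}=e^{-\pi\ii cs^2}e^{2\pi\ii sy}e^{2\pi\ii sz}.
\end{align}
On $L^2(\R)$ we have $\{p,x\}=1$, where $p=(2\pi\ii)^{-1}d/dx$. Write $y\prec z$ if $\{z,y\}=1$. In this case put
\begin{align}\label{boxplus}
y\bp z=\Phi(z-y)\,y\,\Phi(z-y)^{-1}=\Phi(y-z)^{-1}z\,\Phi(y-z).
\end{align}
The two expressions agree by \eqref{inversion}. This is the usual way \cite{BT} to define $e^{2\pi by}+e^{2\pi bz}$, namely as $e^{2\pi b(y\bp z)}$. The pentagon identity \cite{FKV} is equivalent to
\begin{align}\label{exp}
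\Phi\bigl((y\bp z)+s\bigr)=\Phi(y+s)\,\Phi(z+s),\qquad s\in\R.
\end{align}

If $r$ has the same bracket with $y$ and $z$, then it commutes with $z-y$. So it has that bracket with $y\bp z$, and $r+(y\bp z)=(r+y)\bp(r+z)$. Consequently $z_1\bp\dots\bp z_n$ is defined whenever $z_l\prec z_m$ for all $l<m$. The operation is associative by \eqref{exp}, because the translates of $\Phi$ separate the points of $\R$.

\subsection{Complex limits}
The image of $x\mapsto e^{2\pi bx}$ is a spiral in $\C^\times$. For real $b$ it would be a ray; the spiral is the group underlying the quantum groups of \cite{So}. It meets each ray from the origin in a geometric progression with ratio $e^{2\pi\eps/\kappa}$. So every $s\in\C^\times$ is a limit of points $e^{2\pi bs_b}$ with $s_b\in\R$, and we can fix real numbers $\nu=\nu_b$ such that
\begin{align}
e^{2\pi b\nu}\sim q^{-1}-q\sim4\pi\eps .
\end{align}
The \emph{lift} of a character $\eta$ is the real number $\eta_b=\kappa m+\eps u$. It is additive in $\eta$, and
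\begin{align}\label{lift}
\eta(e^{2\pi bx})=e^{2\pi\ii\eta_bx},\qquad e^{2\pi b\eta_b}=q^{-m-\ii u}\to1 .
\end{align}

\begin{lemma}\label{lem:limits}
Let $X=e^{2\pi bx}$ with $x\in\R$. Then
\begin{itemize}
\item[(i)] $\Phi(x+\nu)-\psi(X)\to0$ uniformly for bounded $X$;
\item[(ii)] $\Phi(x+\eta_b)/\Phi(x)-\eta(1-X)\to0$ uniformly for $X$ in compact subsets of $\C\setminus[1,\infty)$;
\item[(iii)] $e^{-2\pi\ii\nu\eta_b}\,\Phi(\eta_b)/\Phi(0)\to\gamma(\eta)$ if $u\neq0$.
\end{itemize}
\end{lemma}

These are forms of the limits found in \cite{BSS2,SS}. A short proof is given in Appendix~\ref{app:q}.

\section{From the real line to the complex plane}\label{sec:spiral}

For continuous compactly supported $F$ on $\C^\times$ define
\begin{align}
(J_bF)(x)=\sqrt{2\pi\eps}\;F(e^{2\pi bx}).
\end{align}
We have $\|J_bF\|^2=\int|F(e^{r+\ii\kappa r/\eps})|^2dr\to\|F\|^2$. For trigonometric polynomials in $\arg t$ this is the Riemann--Lebesgue lemma, and the general case follows by uniform approximation.

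Hence there are unitary operators $I_b\colon L^2(\C^\times)\to L^2(\R)$ with $\|I_bF-J_bF\|\to0$ for all such $F$. Indeed, take an orthonormal basis of continuous compactly supported functions, orthonormalize the $J_b$-images of a slowly growing number of them, and complete the result to a basis.

We identify $L^2(\R^n)$ with $L^2((\C^\times)^n)$ by $I_b^{\otimes n}$. An arrow $A_b\to A$ between bounded operators means strong convergence under this identification. It does not depend on the choice of $I_b$. The coordinates on $\R^n$ and $(\C^\times)^n$ are denoted by $x_l$ and $t_l$, and the momenta by $p_l$.

\begin{lemma}\label{lem:basic}
\textup{(i)} A linear substitution from $GL_n(\Z)$ converges to the corresponding monomial substitution, and $e^{2\pi\ii\eta_bx_l}\to\eta(t_l)$. If $e^{2\pi bs_b}\to s\in\C^\times$, then $e^{2\pi\ii s_bp_l}$ converges to the substitution $t_l\to st_l$.

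\textup{(ii)} Let $A_b(s)$, $s\in\R$, be a strongly continuous family of unitary operators acting in other variables. If $A_b(\eta_b)\to A(\eta)$ for almost all $\eta$, then $A_b(p)\to A(\hat\eta)$.
\end{lemma}

\begin{proof}
Part (i) is seen by applying the operators to $J_b^{\otimes n}F$. For (ii), write $t=e^{r+\ii\varphi}$. On the functions $e^{\ii m\varphi}F(r)$ with fixed $m$, the map $J_b$ is the isometry
\[
F\mapsto\sqrt{2\pi\eps}\,e^{2\pi\ii\kappa mx}F(2\pi\eps x).
\]
It intertwines $p$ with $\kappa m+\eps u$, where $u=-\ii\,d/dr$. It remains to use dominated convergence in $u$.
\end{proof}

Part (ii) lets us treat a momentum as if it were the lift of a character. We call an operator a \emph{charge} if it is an integer combination of momenta plus the lift of a fixed character. Since $\eta_b\eta'_b\to mm'\in\Z$, any two charges satisfy
\begin{align}\label{gauss}
e^{2\pi\ii kk'}\to1 .
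\end{align}

Let $z=z_b$ be self-adjoint, and let $Z$ be normal and injective. We write
\begin{align}
z\tends Z\qquad\text{if}\qquad e^{2\pi\ii\eta_bz}\to\eta(Z)\ \text{ for all }\eta .
\end{align}
For example, $x_l\tends t_l$, and $k\tends1$ for every charge $k$. The relation is preserved under conjugation by unitary operators that converge to a unitary operator.

By \eqref{lift} and L\'evy's continuity theorem, $z\tends Z$ implies weak convergence of the spectral measures of $e^{2\pi bz}$ on $\C^\times$. So $g(e^{2\pi bz})\to g(Z)$ for every bounded continuous $g$; the convergence is strong because it also holds weakly for $|g|^2$. In particular, $e^{2\pi bz}$ converges to $Z$ in the strong resolvent sense.

\begin{lemma}\label{lem:rules}
Let $y\tends Y$ and $z\tends Z$.
\begin{itemize}
\item[(i)] If $\{y,z\}=c$ is a fixed integer, then $Y$ and $Z$ commute, and $y\pm z\tends(-1)^cYZ^{\pm1}$.
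\item[(ii)] If $e^{2\pi bs_b}\to s$, then $\Phi(z+\nu+s_b)\to\psi(sZ)$.
\item[(iii)] If the spectral measure of $Z$ vanishes on $\R$, then $\Phi(z+\eta_b)\Phi(z)^{-1}\to\eta(1-Z)$.
\item[(iv)] If $y\prec z$ and the spectral measure of $Z/Y$ vanishes on $\R$, then $y\bp z\tends Y+Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the Weyl relation and \eqref{weyl}, since $e^{2\pi\ii c\eta_b\eta_b'}\to1$ and $e^{\pi\ii c\eta_b^2}\to\eta(-1)^c$. For (ii) and (iii), choose a continuous cutoff function $g$, compactly supported in $\C^\times$ or $\C\setminus\R$, such that $g(Z)$ almost fixes a given vector. On its support Lemma~\ref{lem:limits}(i),(ii) holds uniformly. Finally, $z-y\tends-Z/Y$ by (i), so
\[
e^{2\pi\ii\eta_b(y\bp z)}=e^{2\pi\ii\eta_by}\,\Phi(z-y+\eta_b)\Phi(z-y)^{-1}\to\eta(Y)\,\eta(1+Z/Y).\qedhere
\]
\end{proof}

\section{From quantum to complex principal series}\label{sec:gen}

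\subsection{Complex groups}
Let $G$ be a connected non-abelian complex reductive group with simply connected derived group. Fix a maximal torus $T$, a Borel subgroup $B=TN^+$ and the opposite unipotent group $N^-$. Let $\Lambda$ be the weight lattice of $T$, $\alpha_i$ the simple roots, $s_i$ the simple reflections, and $w_0$ the longest element, of length $\ell$. The simple root subgroups are denoted by $n_i^\pm(s)$. We assume that there is a bilinear form $\la\cdot,\cdot\ra\colon\Lambda\times\Lambda\to\Z$ such that
\begin{align}\label{form}
(\alpha_i,\lambda):=\la\alpha_i,\lambda\ra+\la\lambda,\alpha_i\ra
\end{align}
is the pairing of $\lambda$ with the coroot $\alpha_i^\vee$. In particular, $\la\alpha_i,\alpha_i\ra=1$.

For $GL(n,\C)$, take $\la\epsilon_a,\epsilon_c\ra=1$ if $a\le c$ and $0$ otherwise. Every simply connected group of type $ADE$ is the derived group of such a $G$, and its principal series are restrictions of those of $G$. To see this, let $\Lambda$ be the direct sum of its root and weight lattices. Define the coroots by the Killing form, and put
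\[
\la\beta+\omega,\beta'+\omega'\ra=\la\beta,\beta'\ra_0+(\beta,\omega'),
\]
where $\la\cdot,\cdot\ra_0$ is the Euler form of an orientation of the Dynkin diagram.

For a character $\chi$ of $T$, let $\pi_\chi$ be the representation of $G$ unitarily induced from $B$. Fix a reduced word $(i_1,\dots,i_\ell)$ for $w_0$. We realize $\pi_\chi$ on $L^2((\C^\times)^\ell)$ by restricting half-densities to the points
\begin{align}
n(t)=n^-_{i_1}(t_1)\cdots n^-_{i_\ell}(t_\ell),
\end{align}
which are coordinates on a dense open subset of $G/B$ \cite{L}.

This realization is obtained by applying $\ell$ times the following operation. Given a unitary representation $\rho$ of $B$, induce it to the minimal parabolic subgroup of type $i$, and restrict functions to $n_i^-(t)$. Multiplication of $2\times2$ matrices shows that, for $\tau\in T$ and $j\ne i$, the induced representation acts on $F(t)$ by
\begin{align}\label{induced}
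\begin{aligned}
n_i^-(s)&\colon F(t-s),\qquad \tau\colon\rho(\tau)F(\alpha_i(\tau)t),\qquad n_j^+(s)\colon\rho(n_j^+(s))F(t),\\
n_i^+(s)&\colon\rho\Bigl(n_i^+\Bigl(\frac{s}{1-st}\Bigr)\,\alpha_i^\vee(1-st)^{-1}\Bigr)F\Bigl(\frac t{1-st}\Bigr).
\end{aligned}
\end{align}

The lift of $\chi$ is the vector $\chi_b\in\Lambda_\R=\Lambda\otimes\R$ whose pairing with each cocharacter $\xi$ is $(\chi\circ\xi)_b$. The map $\chi\mapsto\chi_b$ is additive and commutes with the Weyl group.

\subsection{The modular double}
We describe representations by the self-adjoint logarithms of the generators. A \emph{Borel module} is a Hilbert space $V$ with a $\Lambda_\R$-valued operator $h$, whose components are commuting self-adjoint operators, and self-adjoint operators $e_i$ such that $\{h,e_i\}=\alpha_i$. Some $e_i$ may be absent; they are then omitted from all $\bp$-sums. A \emph{module} has in addition operators $f_i$ with $\{h,f_i\}=-\alpha_i$. Put
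\begin{align}
k_i=\la\alpha_i,h\ra,\qquad\bar k_i=-\la h,\alpha_i\ra .
\end{align}
The tensor product $U\otimes V$ carries the operators
\begin{align}\label{tensor}
h=h^U+h^V,\qquad e_i=e_i^U\bp(k_i^U+e_i^V),\qquad f_i=f_i^V\bp(f_i^U+\bar k_i^V).
\end{align}
For $\lambda\in\Lambda_\R$, let $\C_\lambda$ be the one-dimensional Borel module with $h=\lambda$ and all $e_i$ absent. Let $V[\lambda]=V\otimes\C_\lambda$; this is $V$ with $h$ replaced by $h+\lambda$.

The quantum counterpart of \eqref{induced} is the Borel module $D_iV=L^2(\R)\otimes V$ with
\begin{align}\label{D}
h=h^V+p\,\alpha_i,\qquad e_i=(x+\bar k_i^V)\bp e_i^V\bp(x+p+k_i^V),\qquad e_j=e_j^V\quad(j\ne i).
\end{align}
It also carries the operator
\begin{align}\label{f}
f_i=(-x)\bp(-x-p).
\end{align}
For a word $(i_1,i_2,\dots)$, let $x_l$ be the variable of the $l$-th factor of $D_{i_1}D_{i_2}\cdots V$, and put
\begin{align}\label{ac}
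a_l=x_l-\sum_{m>l}\la\alpha_{i_m},\alpha_{i_l}\ra p_m,\qquad
c_l=x_l+\sum_{m\ge l}\la\alpha_{i_l},\alpha_{i_m}\ra p_m .
\end{align}

Reduced words are connected by two kinds of moves. Let $\sigma=\la\alpha_i,\alpha_j\ra$. If $i,j$ are adjacent, take $a_l,c_l$ for the word $(i,j,i)$, and define
\begin{align}\label{M}
\begin{gathered}
M=\Phi(d)\Phi(d')^{-1}e^{2\pi\ii\sigma p_3(p_1-p_2+p_3)}L,\qquad d=a_3-a_1,\quad d'=c_3-c_1,\\
(LF)(x_1,x_2,x_3)=F(x_2+x_3-x_1,\,x_1,\,x_2).
\end{gathered}
\end{align}
If $i\neq j$ are not adjacent, put $M=e^{2\pi\ii\sigma p_1p_2}L$, where $L$ exchanges $x_1$ and $x_2$. By Lemma~\ref{lem:move}, $M$ is an isomorphism of Borel modules $D_jD_iD_jV\to D_iD_jD_iV$ in the first case, and $D_jD_iV\to D_iD_jV$ in the second.

Let $\Ind V=D_{i_1}\cdots D_{i_\ell}V$. To define $f_j$ on this space, pass by moves to a reduced word that begins with $j$, and use \eqref{f} in the first variable. The operators $f_j$ act only in $x_1,\dots,x_\ell$ and do not depend on $V$. We use the following known fact.

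\begin{proposition}[Ip \cite{I3}]\label{prop:ip}
The operator $f_j$ does not depend on the chosen word or on the chain of moves.
\end{proposition}

The principal series of the modular double consists of the modules
\begin{align}
\cP_\lambda=\Ind\C_\lambda,\qquad\lambda\in\Lambda_\R .
\end{align}
For real $b$ these are the representations of \cite{FI,I3}; the regime $|b|=1$ is part of the general construction of \cite{GS}. Appendix~\ref{app:conv} compares the conventions and transfers Proposition~\ref{prop:ip} from real $b$ to our case. The Chevalley generators of the quantum group are the normal operators
\begin{align}\label{chev}
\frac{e^{2\pi be_i}}{q^{-1}-q},\qquad\frac{e^{2\pi bf_i}}{q^{-1}-q},\qquad e^{2\pi bk_i},\qquad e^{2\pi b\bar k_i}.
\end{align}
Since $\bar b=b^{-1}$, their adjoints generate the other half of the modular double.

For a tuple $\bm\chi=(\chi_1,\dots,\chi_n)$ of characters of $T$, write
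\begin{align}
\pi_{\bm\chi}=\pi_{\chi_1}\otimes\dots\otimes\pi_{\chi_n},\qquad
\cP_{\bm\chi}=\cP_{(\chi_1)_b}\otimes\dots\otimes\cP_{(\chi_n)_b}.
\end{align}

\begin{theorem}\label{thm:gen}
Let $E_i$ and $F_i$ be the generators of $\pi_{\bm\chi}(n_i^+(s))$ and $\pi_{\bm\chi}(n_i^-(s))$. Then in $\cP_{\bm\chi}$
\begin{align}\label{res}
e_i-\nu\tends E_i,\qquad f_i-\nu\tends F_i .
\end{align}
If $e^{2\pi bs_b}\to s\in\C^\times$ and $\xi$ is a cocharacter of $T$, then
\begin{align}\label{group}
\Phi(e_i+s_b)\to\pi_{\bm\chi}(n_i^+(s)),\quad
\Phi(f_i+s_b)\to\pi_{\bm\chi}(n_i^-(s)),\quad
e^{2\pi\ii s_b\xi(h)}\to\pi_{\bm\chi}(\xi(s)).
\end{align}
\end{theorem}

We add two comments before the proof. First, \eqref{res} shows that the first two operators in \eqref{chev} converge to $E_i$ and $F_i$ in the strong resolvent sense. So the two halves of the modular double become the holomorphic and the antiholomorphic parts of the Lie algebra of $G$.

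Second, \eqref{form} forces $G$ to be simply-laced. This restriction is natural, because taking adjoints exchanges the two halves, which in general belong to Langlands dual Lie algebras. The integrality of the form removes the signs caused by $e^{\pi\ii b^2}\to-1$.

\subsection{Calculating the limit}
The last limit in \eqref{group} follows from Lemma~\ref{lem:basic}(i), \eqref{lift} and \eqref{induced}. The first two follow from \eqref{res} and Lemma~\ref{lem:rules}(ii). We prove \eqref{res} in four steps.

\step{1} By Lemmas~\ref{lem:limits}(iii) and \ref{lem:basic}(ii), the operator $\Gamma_b=e^{-2\pi\ii\nu p}\Phi(p)/\Phi(0)$ converges to $\gamma(\hat\eta)$. By \eqref{boxplus},
\begin{align}\label{rankone}
\bigl(x\bp(x+p)\bigr)-\nu=\Gamma_b\,x\,\Gamma_b^{-1},\qquad
\bigl((-x)\bp(-x-p)\bigr)-\nu=\Gamma_b^{-1}(-x-p)\Gamma_b .
\end{align}
Since $x\tends t$ and $-x-p\tends-1/t$, these operators tend to the two generators \eqref{tate}. In particular, the operator \eqref{f} has the limit required by \eqref{induced}.

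\step{2} Let $V=D_{i_{l+1}}\cdots D_{i_\ell}\C_{\chi_b}$, and let $\rho$ be the corresponding representation of $B$. Suppose that for each $j$ either $e_j^V-\nu\tends E_j^\rho$, the generator of $\rho(n_j^+(s))$, or $e_j^V$ is absent and $\rho(n_j^+(s))=1$. We prove the same for $D_iV$. Only $e_i$ needs attention.

Put $a=x+\bar k_i^V$, $c=x+p+k_i^V$ and $k=k_i^V-\bar k_i^V=(\alpha_i,h^V)$. Then
\[
a\bp c=\bar k_i^V+e^{-2\pi\ii kx}\bigl(x\bp(x+p)\bigr)e^{2\pi\ii kx}.
\]
Here $\bar k_i^V$ is a charge, and $e^{2\pi\ii kx}\to\rho(\alpha_i^\vee(t))$ by Lemma~\ref{lem:basic}. By Step 1, $(a\bp c)-\nu$ tends to the generator of
\begin{align}\label{partial}
F(t)\mapsto\rho\bigl(\alpha_i^\vee(1-st)^{-1}\bigr)F\Bigl(\frac t{1-st}\Bigr).
\end{align}
If $e_i^V$ is absent, we are done. Otherwise $e_i^V-a$ commutes with $c$, and so
\[
e_i=\Phi(e_i^V-a)\,(a\bp c)\,\Phi(e_i^V-a)^{-1}.
\]
Lemma~\ref{lem:rules}(i),(ii) gives $e_i^V-a-\nu\tends-E_i^\rho/t$ and $\Phi(e_i^V-a)\to\rho(n_i^+(-1/t))$. Conjugating \eqref{partial} by this operator yields the last line of \eqref{induced}, because
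\[
n_i^+\Bigl(-\frac1t\Bigr)\,\alpha_i^\vee(1-st)^{-1}\,n_i^+\Bigl(\frac{1-st}t\Bigr)=n_i^+\Bigl(\frac s{1-st}\Bigr)\,\alpha_i^\vee(1-st)^{-1}.
\]
By induction, \eqref{res} holds in $\cP_{\chi_b}$ for all $e_j$ and for $f_{i_1}$.

\step{3} We show that the moves converge. The Gaussian factors tend to $1$ by \eqref{gauss}. So for non-adjacent $i,j$ the limit of $M$ exchanges $t_1$ and $t_2$. For adjacent $i,j$ we have
\[
d'=x_3-x_1-p_1-\sigma p_2,\qquad d-d'=p_1-p_2+p_3 .
\]
In the variables $(x_1,\,x_1+x_2,\,x_3-x_1)$, the operator $d-d'$ is the momentum of the first variable, and this variable does not occur in $d'$. Replace that momentum by $\eta_b$. Then $d'\tends-t_3/t_1$, and Lemma~\ref{lem:rules}(iii) gives
\[
\Phi(d)\Phi(d')^{-1}\to\eta(r),\qquad r=1+t_3/t_1 .
\]
By Lemma~\ref{lem:basic}(ii), the original operator $\Phi(d)\Phi(d')^{-1}$ converges to the substitution $(t_1,t_2,t_3)\to(rt_1,t_2/r,rt_3)$. Hence $M$ converges to
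\begin{align}
F(t_1,t_2,t_3)\mapsto F\Bigl(\frac{t_2t_3}{t_1+t_3},\ t_1+t_3,\ \frac{t_1t_2}{t_1+t_3}\Bigr).
\end{align}
This is exactly Lusztig's change of coordinates between the two words \cite{L}. Therefore \eqref{res} holds in $\cP_{\chi_b}$ for all $f_j$.

\step{4} The limits just found are unitarily equivalent to multiplication by a coordinate function, so their spectral measures are absolutely continuous on $\C$. This property passes to the sums $Y\otimes1+1\otimes Z$ and the ratios $Y^{-1}\otimes Z$. The operators $k_i^U$ and $\bar k_i^V$ in \eqref{tensor} are charges. So Lemma~\ref{lem:rules}(i),(iv) gives \eqref{res} by induction on the number of factors. This proves Theorem~\ref{thm:gen}.

\section{From quantum to complex intertwiners}\label{sec:int}

An \emph{intertwiner} of modules is a bounded operator that intertwines the spectral projections of $h$, $e_i$ and $f_i$. For Borel modules the $f_i$ are omitted.

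\begin{theorem}\label{thm:int}
Let $\bm\chi$ and $\bm\chi'$ be non-empty tuples of characters of $T$, possibly of different lengths.
\begin{itemize}
\item[(i)] Every weak limit point of a bounded family of intertwiners $\cP_{\bm\chi}\to\cP_{\bm\chi'}$ is a $G$-intertwiner $\pi_{\bm\chi}\to\pi_{\bm\chi'}$.
\item[(ii)] For every bounded $G$-intertwiner $C\colon\pi_{\bm\chi}\to\pi_{\bm\chi'}$ there are intertwiners $C_b\colon\cP_{\bm\chi}\to\cP_{\bm\chi'}$ such that
\begin{align}
\|C_b\|\le\|C\|,\qquad C_b\to C,\qquad C_b^*\to C^*.
\end{align}
\end{itemize}
\end{theorem}

The operators $C_b$ are exact intertwiners for each $b$, so (ii) is not a formal consequence of Theorem~\ref{thm:gen}. It is a basis-free form of the degeneration of $6j$-symbols. Indeed, these symbols describe the relative position of the commutants of $\pi_{\chi_1}\otimes\pi_{\chi_2}$ and $\pi_{\chi_2}\otimes\pi_{\chi_3}$ inside the triple product, and both algebras are limits of their quantum counterparts. This formulation also makes sense in higher rank, where multiplicities are infinite.

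\begin{corollary}\label{cor}
Let $\mathfrak M_b$ be the von Neumann algebra generated by $h,e_i,f_i$ in $\cP_{\bm\chi}$. Every element of $\pi_{\bm\chi}(G)''$ is a strong limit of a bounded family $A_b\in\mathfrak M_b$, and every weak limit point of such a family belongs to $\pi_{\bm\chi}(G)''$.
\end{corollary}

\subsection{Outline}\label{sec:outline}
Part (i) follows from \eqref{group}, because the elements that appear there generate $G$. To prove (ii), let $\cL(\bm\chi,\bm\chi')$ be the space of strong-$*$ limits of bounded families of intertwiners. These spaces are closed under products and adjoints.

If $C_b\to C\ne0$ is such a family, replace $C_b$ by $C_b\,g(C_b^*C_b)$ with $g(s)=\min(1,\|C\|s^{-1/2})$. This keeps the limit and ensures $\|C_b\|\le\|C\|$. Now fix a metric for the strong-$*$ topology on the unit ball. A contraction lies in $\cL(\bm\chi,\bm\chi')$ exactly when its distance to the set of contractive intertwiners tends to zero. Hence the unit ball of $\cL(\bm\chi,\bm\chi')$ is strong-$*$ closed. By Kaplansky's density theorem, $\cL(\bm\chi,\bm\chi)$ is a von Neumann algebra.

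It remains to produce enough elements. Write $U\approx V$ if there are unitary intertwiners of modules that converge to a unitary operator, and $U\approx_BV$ for the same relation between Borel modules. These relations are compatible with tensor products, and $U\approx_BV$ implies $\Ind U\approx\Ind V$.

\begin{proposition}\label{prop:four}
Let $\lambda,\mu,\theta$ be lifts of fixed characters of $T$. Then
\begin{itemize}
\item[(i)] $\cP_\lambda\approx\cP_{s_i\lambda}$;
\item[(ii)] $\cP_\lambda[\theta]\approx_B\cP_{\lambda+w_0\theta}$;
\item[(iii)] $\cP_\lambda\otimes V\approx\Ind(V[\lambda])$ for $V=\cP_\mu$ and for $V=\Ind\cP_\mu$;
\item[(iv)] $\Ind\cP_\lambda\approx_B\cP_\lambda\otimes L^2(\R^\ell)$, where the last factor is a multiplicity space.
\end{itemize}
\end{proposition}

Part (iii) is a quantum version of Fell's absorption principle. For real $b$, equivalences like those in (i), (ii) and (iv) are known from the work of Ip \cite{I2,I3}; we need them in a form that converges.

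We prove the proposition in Section~\ref{sec:four}. In Section~\ref{sec:two} we show that (i)--(iii) generate all intertwiners between products of two factors. In Section~\ref{sec:many} we use (iv) to reduce the general case to this one.

\subsection{Four convergent isomorphisms}\label{sec:four}

\step{1} Pass to a reduced word that ends with $i$, and let $f^{\mathrm{in}}$ be the operator \eqref{f} in the last variable. By Lemma~\ref{lem:refl},
\begin{align}\label{S}
S=\exp\bigl(-2\pi\ii(\alpha_i,\lambda)(f^{\mathrm{in}}-\nu)\bigr)
\end{align}
is an isomorphism $\cP_\lambda\to\cP_{s_i\lambda}$. For $\lambda=\chi_b$, formula \eqref{rankone} gives
\begin{align}\label{KS}
S\to(\chi\circ\alpha_i^\vee)(Z)^{-1},
\end{align}
where $Z$ generates the translations $t_\ell\to t_\ell-s$. The limit is the normalized Knapp--Stein operator. The moves converge too, so (i) follows.

\step{2} For any Borel module $V$, the operator
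\begin{align}\label{twist}
e^{2\pi\ii(\alpha_i,\theta)x}\,e^{-2\pi\ii\la s_i\theta,\alpha_i\ra p}\colon\ (D_iV)[\theta]\longrightarrow D_i(V[s_i\theta])
\end{align}
is an isomorphism of Borel modules. Indeed, it pulls $p$ back to $p+(\alpha_i,\theta)$ and $x$ back to $x+\la s_i\theta,\alpha_i\ra$, and these shifts match $h$ and the three terms of $e_i$ in \eqref{D}. When $\theta$ is a lift, \eqref{twist} converges to multiplication by a character of $t$. Applying it $\ell$ times gives (ii).

\step{3} By Lemma~\ref{lem:abs}, the operator
\begin{align}\label{W}
W=W_\ell\cdots W_1,\qquad W_l=\Phi(f^V_{i_l}+x_l+p_l)\,e^{2\pi\ii p_l\bar k^V_{i_l}},
\end{align}
is an isomorphism $\cP_\lambda\otimes V\to\Ind(\C_\lambda\otimes V)$. The operator $e^{-2\pi\ii\la h^V,\lambda\ra}$ maps $\C_\lambda\otimes V$ to $V[\lambda]$. It tends to $1$ by \eqref{gauss}, and so do the Gaussian factors in \eqref{W}.

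The operators $f_j^V$ are the same as in a principal series, so $f_j^V-\nu\tends F_j$. Since $x_l+p_l\tends-t_l$, Lemma~\ref{lem:rules} gives $W_l\to\psi(-t_lF_{i_l})$. This proves (iii). For $V=\cP_\mu$, the limit of $W$ is the substitution
\begin{align}\label{Wlim}
\Psi\bigl(n(t),n(t')\bigr)\mapsto\Psi\bigl(n(t),n(t)n(t')\bigr),
\end{align}
which does not depend on the characters.

\step{4} Choose a word that begins with $i$, so that $\cP_\lambda=D_iV$ as a Borel module. On $D_iD_iV$ we have
\[
e_i=\bigl(\bar k_i^V+(a_1\bp a_2)\bigr)\bp e_i^V\bp\bigl(k_i^V+(c_2\bp c_1)\bigr),
\]
where $a_1=x_1-p_2$, $a_2=x_2$, $c_1=x_1+p_1+p_2$ and $c_2=x_2+p_2$. The operator $a_2-a_1$ commutes with $c_1,c_2$, and $c_2-c_1$ commutes with $a_1,a_2$. So conjugation by
\[
\Phi(a_2-a_1)^{-1}\Phi(c_2-c_1)
\]
replaces $a_1\bp a_2$ by $a_1$ and $c_2\bp c_1$ by $c_1$. It fixes $h$ and the other $e_j$. This operator converges in the same way as the factor $\Phi(d)\Phi(d')^{-1}$ of a move, since its two arguments differ by $p_1+p_2$.

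After the conjugation $x_2$ no longer occurs, and the momentum $p_2$ becomes a parameter $s$. Comparing with \eqref{D}, we get
\begin{align}\label{merge}
D_i\cP_\lambda\approx_B\int_\R^\oplus D_i\bigl(V[s\alpha_i]\bigr)\,ds .
\end{align}
By Step 2, the integrand is isomorphic to $\cP_\lambda[-s\alpha_i]$ and then to $\cP_{\lambda+s\alpha_j}$, where $\alpha_j=-w_0\alpha_i$.

Since the derived group is simply connected, there is $\omega\in\Lambda$ with $(\alpha_j,\omega)=1$. Define $\theta$ by $w_0\theta=-\lambda-s\omega$. Steps 1 and 2 give isomorphisms of Borel modules
\[
\cP_\lambda[\theta]\cong\cP_{-s\omega}\cong\cP_{-s\omega+s\alpha_j}\cong\cP_{\lambda+s\alpha_j}[\theta].
\]
The twist by $\theta$ can be cancelled on both sides. Thus each integrand in \eqref{merge} is isomorphic to $\cP_\lambda$. These isomorphisms depend strongly continuously on $s$ and converge when $s=\eta_b$. Lemma~\ref{lem:basic}(ii) now yields $D_i\cP_\lambda\approx_B\cP_\lambda\otimes L^2(\R)$. Applying this $\ell$ times proves (iv).

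\subsection{Two factors}\label{sec:two}
Let $\bar w_0\in G$ represent $w_0$. The group $G$ has an open orbit $G/T$ in $G/B\times G/B$. Hence the map $\Psi\mapsto\Psi(g,g\bar w_0)$ identifies $\pi_\chi\otimes\pi_{\chi'}$ with the representation $H(\vartheta)$ of $G$ induced from the character $\vartheta=\chi\cdot w_0\chi'$ of $T$.

\step{1} Parts (ii) and (iii) of Proposition~\ref{prop:four} give
\begin{align}\label{pair}
\cP_\lambda\otimes\cP_\mu\approx\Ind\cP_{\mu+w_0\lambda}.
\end{align}
So two pairs $(\chi,\chi')$ with the same $\vartheta$ are connected by a convergent isomorphism. Its limit is a multiplication operator, because the substitution \eqref{Wlim} cancels. It commutes with $G$, so it is a scalar on $H(\vartheta)$. Therefore the space of limits of intertwiners, viewed as a space of operators $H(\vartheta)\to H(\vartheta')$, does not depend on the chosen pairs. Denote it by $\cL(\vartheta,\vartheta')$.

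\step{2} For $\beta=\pm\alpha_i$, let $Z_\beta$ be the generator of the right translations by $n_i^\pm(s)$. The operator $\eta(Z_\beta)$ is a Fourier multiplier along the cosets $g\,n_i^\pm(\C)$. It defines a unitary $G$-intertwiner
\begin{align}\label{right}
\eta(Z_\beta)\colon H(\vartheta)\to H\bigl(\vartheta\cdot(\eta\circ\beta)^{-1}\bigr).
\end{align}
We claim that all these operators are limits of intertwiners.

Apply \eqref{KS} to the first factor. It acts as a Fourier multiplier along the cosets $g\,n_i^-(\C)$ with $g\in N^-$. Since it commutes with $G$, the same formula holds on every translate of $N^-$, and so almost everywhere on $G$. Moreover, $g\,n_i^-(s)\bar w_0\in g\bar w_0N^+$. Hence on $H(\vartheta)$ this operator is a scalar multiple of $\eta(Z_{-\alpha_i})$ with $\eta=(\chi\circ\alpha_i^\vee)^{-1}$.

By Step 1 we may choose $\chi$ freely while keeping $\vartheta$ fixed. The coroot $\alpha_i^\vee$ is injective, so every $\eta$ occurs. The second factor gives the operators $\eta(Z_{\alpha_i})$ in the same way, because conjugation by $\bar w_0$ exchanges the positive and negative simple root subgroups. For $SL(n,\C)$, the idea of combining Knapp--Stein operators with multiplication operators goes back to \cite{DM}.

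\step{3} Fix $\vartheta_0$, and let $\zeta$ be its restriction to the centre of $G$. Every character of $T$ with this restriction is uniquely of the form $\vartheta=\vartheta_0\prod_i(\eta_i\circ\alpha_i)^{-1}$. Order the simple roots and put
\[
\Pi_\vartheta=\prod_i\eta_i(Z_{\alpha_i})\in\cL(\vartheta_0,\vartheta).
\]
These unitary operators depend measurably on $\vartheta$. The representation of $G$ induced from $\zeta$ decomposes as
\begin{align}\label{regular}
L^2(G,\zeta)=\int^\oplus H(\vartheta)\,d\vartheta .
\end{align}
For an operator $A$ on $H(\vartheta_0)$, put $\widetilde A=\int^\oplus\Pi_\vartheta A\Pi_\vartheta^{-1}d\vartheta$.

Suppose that $A$ commutes with $\cL(\vartheta_0,\vartheta_0)$. For each operator \eqref{right}, with target $H(\vartheta')$, the product $\Pi_{\vartheta'}^{-1}\eta(Z_\beta)\Pi_\vartheta$ lies in this algebra. Hence $\widetilde A$ commutes with all $\eta(Z_\beta)$ on $L^2(G,\zeta)$. As $Z_\beta$ is injective, $\widetilde A$ commutes with the right translations by $n_i^\pm(s)$. It also commutes with the right translations by $T$, which are scalar on each $H(\vartheta)$. So $\widetilde A$ commutes with all right translations.

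If $C$ is a $G$-intertwiner of $H(\vartheta_0)$, then $\widetilde C$ commutes with all left translations. The space $L^2(G,\zeta)$ is cut out of the regular representation of the derived group by a central projection. There the left and right translations generate each other's commutants. Hence $\widetilde A$ and $\widetilde C$ commute, and so do $A$ and $C$.

By the bicommutant theorem, $C\in\cL(\vartheta_0,\vartheta_0)$. Composing with $\Pi_\vartheta$, we obtain all $G$-intertwiners $H(\vartheta_0)\to H(\vartheta)$. If the central characters differ, there are no non-zero intertwiners. This proves Theorem~\ref{thm:int}(ii) when both tuples have length two.

\subsection{Any number of factors}\label{sec:many}
Proposition~\ref{prop:four} gives
\[
\cP_\lambda\otimes\Ind\cP_\mu\approx\Ind\bigl((\Ind\cP_\mu)[\lambda]\bigr)\approx\Ind\cP_{\mu+w_0\lambda}\otimes L^2(\R^\ell).
\]
Together with \eqref{pair}, this shows that for $n\ge2$
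\begin{align}\label{reduce}
\cP_{\lambda_1}\otimes\dots\otimes\cP_{\lambda_n}\approx\cP_0\otimes\cP_\mu\otimes L^2(\R^{(n-2)\ell}),\qquad\mu=\lambda_n+w_0\sum_{l<n}\lambda_l .
\end{align}

Suppose that both tuples have length at least two. By \eqref{reduce} and its limit, we may regard $C$ as a $G$-intertwiner between representations $H(\vartheta)\otimes K$ and $H(\vartheta')\otimes K'$, with multiplicity spaces $K,K'$. Compress $C$ by finite rank projections in $K$ and $K'$. The result is a finite matrix of intertwiners $H(\vartheta)\to H(\vartheta')$, so it is a limit of quantum intertwiners by Section~\ref{sec:two}. The compressions converge to $C$ in the strong-$*$ topology, and therefore $C\in\cL(\bm\chi,\bm\chi')$.

The unitary principal series of a complex group is irreducible \cite{W}, and $\pi_\chi\cong\pi_{\chi'}$ only if $\chi$ and $\chi'$ are conjugate under the Weyl group \cite{Kn}. So for two tuples of length one the claim follows from Proposition~\ref{prop:four}(i).

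If exactly one tuple has length one, then $C=0$. Otherwise some $\pi_\chi$ would embed in some $H(\vartheta)$. All the fibres in \eqref{regular} are isomorphic, so $\pi_\chi$ would be square integrable modulo the centre. But complex semisimple groups have no discrete series \cite{Kn}. This completes the proof of Theorem~\ref{thm:int}.

\begin{proof}[Proof of Corollary~\ref{cor}]
As in Section~\ref{sec:outline}, the strong-$*$ limits of bounded families in $\mathfrak M_b$ form a von Neumann algebra. It contains $\pi_{\bm\chi}(G)$ by \eqref{group}. Conversely, $A_b$ commutes with the operators $C_b$ of Theorem~\ref{thm:int}(ii), so its weak limit points commute with every $C\in\pi_{\bm\chi}(G)'$.
\end{proof}

\section{Further directions}\label{sec:further}

Three questions are left open here. First, we have not treated groups that are not simply-laced. Roots of different lengths should require quantum dilogarithms on unions of several spirals.

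Second, Theorem~\ref{thm:int} does not say that central intertwiners are limits of central ones. Such a statement would describe the limit of the spectral decomposition of the quantum Casimir operators in higher rank. It is closely related to the complex limit of $b$-Whittaker functions mentioned in \cite{BSS}.

Finally, the convergence of the moves uses only their form $\Phi(d)\Phi(d')^{-1}$ with commuting arguments. The mutation operators of \cite{FG} have the same form. It is therefore natural to look for a complex limit of quantum higher Teichm\"uller theory on other surfaces.

\appendix
\section*{Appendices}

Appendix~\ref{app:q} proves the three limits of Lemma~\ref{lem:limits}. These are the only asymptotic estimates of special functions in the paper. Appendix~\ref{app:id} proves the exact identities for the operators $M$, $S$ and $W$. They hold for all $b$ under consideration and all real weights.

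\section{Limits of the $q$-products}\label{app:q}

\begin{proof}[Proof of Lemma~\ref{lem:limits}]
(i) Put $X'=e^{2\pi b\nu}X=O(\eps)$. In the series
\[
\ln(qX';q^2)_\infty=-\sum_{n\ge1}\frac{(qX')^n}{n(1-q^{2n})}
\]
the first term is $-X+o(1)$. The remaining terms sum to $O(\eps)$, because $|1-q^{2n}|\ge1-|q|^2\sim4\pi\eps$. Subtracting the complex conjugate proves the claim.

(ii) Put $c=m+\ii u$ and $g(s)=\ln(1-q^sX)$. For $s$ at a bounded distance from $[0,\infty)$, the point $q^sX$ is within $O(\eps)$ of the segment $[0,X]$. So it stays away from $[1,\infty)$, and $g''(s)=O(\eps^2e^{-\eps\operatorname{Re}s})$. Consequently
\[
\sum_{n\ge0}\bigl(g(2n+1-c)-g(2n+1)\bigr)=-\frac c2\int_0^\infty g'(s)\,ds+O(\eps)=\frac c2\ln(1-X)+O(\eps).
\]
By \eqref{lift}, the left-hand side is a logarithm of $(qe^{2\pi b\eta_b}X;q^2)_\infty/(qX;q^2)_\infty$. Again subtract the complex conjugate.

(iii) Write $[s]=1-q^{2s}$. Jackson's gamma function is
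\[
\Gamma_{q^2}(z)=[1]^{1-z}\frac{(q^2;q^2)_\infty}{(q^{2z};q^2)_\infty}=\prod_{n\ge0}\frac{[n+1]}{[n+z]}\biggl(\frac{[n+2]}{[n+1]}\biggr)^{z-1}.
\]
The second derivative of $\ln[s]$ is $-(\ln q)^2/\sh^2(s\ln q)$. This is $O(|s|^{-2})$ uniformly for small $\eps$ and $|\arg s|\le\pi/4$. So the $n$-th factor is $1+O(n^{-2})$ uniformly, and the product tends to Euler's product for $\Gamma(z)$; compare \cite{K}. For $z=(1-m-\ii u)/2$ we obtain
\[
\frac{(qe^{2\pi b\eta_b};q^2)_\infty}{(q;q^2)_\infty}\sim(4\pi\eps)^{(m+\ii u)/2}\,\frac{\Gamma(1/2)}{\Gamma(z)} .
\]
Divide by the complex conjugate, and use $e^{2\pi\ii\nu\eta_b}\sim(4\pi\eps)^{\ii u}$.
\end{proof}

\section{Operator identities}\label{app:id}

\subsection{Moves}
For any word, the operators \eqref{ac} satisfy
\begin{align}\label{brackets}
\{a_m,a_l\}=\la\alpha_{i_m},\alpha_{i_l}\ra,\quad\{c_l,c_m\}=\la\alpha_{i_l},\alpha_{i_m}\ra\quad(l<m),
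\end{align}
and $\{c_l,a_m\}=\la\alpha_{i_l},\alpha_{i_m}\ra$ for all $l,m$. Let $A_j$ be the $\bp$-sum of the $a_l$ with $i_l=j$, in increasing order of $l$. Let $C_j$ be the sum of the corresponding $c_l$, in decreasing order. Iterating \eqref{D} gives
\begin{align}\label{chain}
e_j=(\bar k_j^V+A_j)\bp e_j^V\bp(k_j^V+C_j).
\end{align}
Below, $f^{\mathrm{in}}$ is the operator \eqref{f} in the last variable of the word, and $\sigma'=\la\alpha_j,\alpha_i\ra$.

\begin{lemma}\label{lem:move}
The operator $M$ intertwines $h$ and all $A_r$, $C_r$, so it is an isomorphism of Borel modules. Moreover:
\begin{itemize}
\item[(i)] For adjacent $i,j$, on $D_iD_jD_iV$ we have $f_i=z_2\bp z_4$ and $f_j=z_1\bp z_3\bp z_5$, where
\begin{gather*}
z_1=-x_2+\sigma'p_1,\qquad z_2=-x_1,\qquad z_3=x_1-x_2-\sigma p_1+\sigma p_2+f^{\mathrm{in}},\\
z_4=-x_1-p_1,\qquad z_5=-x_2-\sigma p_1-p_2 .
\end{gather*}
\item[(ii)] For non-adjacent $i,j$, on $D_iD_jV$ we have $f_j=f^{\mathrm{in}}-\sigma p_1$. In this case put $z_1=f_i$ and $z_2=f_j$.
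\end{itemize}
In both cases $\{z_m,z_l\}=\la\beta_l,\beta_m\ra$ for $l<m$. Here $\beta_l=\alpha_i$ if $z_l$ is a term of $f_i$, and $\beta_l=\alpha_j$ otherwise.
\end{lemma}

\begin{proof}
A tilde marks the operators of the source word. In the non-adjacent case $\sigma'=-\sigma$, and $M$ sends $\tilde x_1,\tilde x_2,\tilde p_1,\tilde p_2$ to $x_2+\sigma p_1$, $x_1+\sigma p_2$, $p_2$, $p_1$. So it exchanges $a_1$ with $a_2$ and $c_1$ with $c_2$, and (ii) follows.

In the adjacent case $\sigma+\sigma'=-1$. The last two factors of \eqref{M} act by
\begin{align*}
(\tilde x_1,\tilde x_2,\tilde x_3)&\mapsto(x_2+x_3-x_1+\sigma p_1-\sigma p_2,\ x_1+\sigma p_3,\ x_2-\sigma p_3),\\
(\tilde p_1,\tilde p_2,\tilde p_3)&\mapsto(p_3,\ p_1+p_3,\ p_2-p_3).
\end{align*}
They preserve $h$, and substitution into \eqref{ac} gives
\[
(\tilde a_1,\tilde a_2,\tilde a_3)\mapsto(a_2+d,\,a_1,\,a_2),\qquad(\tilde c_1,\tilde c_2,\tilde c_3)\mapsto(c_2+d',\,c_1,\,c_2).
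\]
By \eqref{brackets}, $d$ commutes with $h$ and all $c_l$, while $d'$ commutes with $h$ and all $a_l$. Also $\{a_2,d\}=\{d',c_2\}=1$. By \eqref{boxplus}, conjugation by $\Phi(d)\Phi(d')^{-1}$ therefore acts as
\[
a_1\mapsto a_1\bp a_3,\quad(a_2+d)\bp a_2\mapsto a_2,\quad c_1\mapsto c_3\bp c_1,\quad c_2\bp(c_2+d')\mapsto c_2 .
\]
This proves the first claim.

Let $k,\bar k$ be the operators $k_j,\bar k_j$ computed from the weight $(p_1+p_3)\alpha_i+p_2\alpha_j$. In the source, $f_j=(k-\tilde c_1)\bp(\bar k-\tilde a_1)$. Using \eqref{boxplus} again, we see that $M$ sends this to
\[
(k-c_2)\bp(k-c_2-d')\bp(\bar k-a_2-d)\bp(\bar k-a_2).
\]
The outer terms equal $z_1$ and $z_5$. The middle terms equal $x_1-x_2-\sigma p_1+\sigma p_2$ plus $-x_3$ and $-x_3-p_3$, so together they give $z_3$. The brackets are read off from the explicit formulas.
\end{proof}

\subsection{Reflections}

\begin{lemma}\label{lem:refl}
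The operator \eqref{S} is an isomorphism of modules $\cP_\lambda\to\cP_{s_i\lambda}$.
\end{lemma}

\begin{proof}
First consider $D_i\C_\lambda$. Here $k=k_i$ and $\bar k=\bar k_i$ of $\C_\lambda$ are numbers, which $s_i$ exchanges. Put $r=k-\bar k=(\alpha_i,\lambda)$. By \eqref{boxplus},
\[
e_i=\bar k+\Phi(p+r)\,x\,\Phi(p+r)^{-1},\qquad S=\mathrm{const}\cdot\Phi(-p)\Phi(r-p)^{-1}e^{2\pi\ii rx}.
\]
By \eqref{inversion}, $S\,\Phi(p+r)=\mathrm{const}\cdot\Phi(p-r)e^{2\pi\ii rp}e^{2\pi\ii rx}$. Hence
\[
Se_iS^{-1}=k+\Phi(p-r)\,x\,\Phi(p-r)^{-1},\qquad SpS^{-1}=p-r,\qquad Sf_iS^{-1}=f_i .
\]
So $S$ maps $D_i\C_\lambda$ to $D_i\C_{s_i\lambda}$ and intertwines $h,e_i,f_i$.

Now write $\cP_\lambda=D_wD_i\C_\lambda$ with $w=w_0s_i$, where $D_w$ is the product along a reduced word. Clearly $S$ is an isomorphism of Borel modules. If $w^{-1}\alpha_j$ is negative, then $w$ has a reduced word beginning with $j$. In this case $f_j$ does not involve the last variable, and it commutes with $S$.

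The only other possibility is $w\alpha_i=\alpha_j$. For it we prove a more general claim by induction on the length of $w$: \emph{if $w\alpha_i=\alpha_j$ and a unitary $S\colon D_iV\to D_iV'$ intertwines $f_i$, then $1\otimes S$ intertwines $f_j$ on $D_wD_iV$.} Proposition~\ref{prop:ip} allows us to compute $f_j$ along any convenient chain of moves.

For $w\ne1$ we use a standard decomposition \cite{De}. Choose $l$ with $w\alpha_l$ negative. Write $w=w'v$, where $v$ lies in the group generated by $s_i,s_l$, and $w'\alpha_i$, $w'\alpha_l$ are positive. Then $v\neq1$. The root $v\alpha_i$ is positive, and it is simple because $w'v\alpha_i$ is simple. So either $i,l$ are adjacent, $v=s_is_l$ and $w'\alpha_l=\alpha_j$, or they are not adjacent, $v=s_l$ and $w'\alpha_i=\alpha_j$.

In the first case, Lemma~\ref{lem:move}(i) shows that $f_l$ on $D_iD_lD_iV$ involves the last variable only through $f^{\mathrm{in}}$. So $1\otimes S$ intertwines $f_l$. After the move it becomes an operator $D_l(D_iD_lV)\to D_l(D_iD_lV')$ that intertwines $f_l$, and the induction hypothesis applies to $w'$. The second case follows in the same way from Lemma~\ref{lem:move}(ii).
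\end{proof}

\subsection{Absorption}

\begin{lemma}\label{lem:abs}
Let $U$ and $V_0$ be Borel modules, and let $V=\Ind V_0$. Then \eqref{W} is an isomorphism of modules $(\Ind U)\otimes V\to\Ind(U\otimes V)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} In $V$ the operator $f_i$ commutes with $e_j$ for $j\ne i$, and for real $s$
\begin{align}\label{sl2}
\Phi(f_i+s)\,\bigl((\bar k_i+s)\bp e_i\bigr)\,\Phi(f_i+s)^{-1}=e_i\bp(k_i+s).
\end{align}
To see this, take a word beginning with $i$, so that $V=D_iV'$. The first claim is then clear from \eqref{D}. Write $e_i=a\bp e_i^{V'}\bp c$ as in \eqref{D}, and note that $\Phi(f_i+s)=\Phi(s-x)\Phi(s-x-p)$.

The operator $s-x-p=(\bar k_i+s)-a$ commutes with $e_i^{V'}$ and $c$. So conjugation by the right factor replaces $(\bar k_i+s)\bp a$ by $a$. The operator $s-x=(k_i+s)-c$ commutes with $a$ and $e_i^{V'}$. So conjugation by the left factor replaces $c$ by $c\bp(k_i+s)$. This proves \eqref{sl2}.

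\step{2} We show that $\Phi(f_i^V+x+p)\,e^{2\pi\ii p\bar k_i^V}$ maps $(D_iU)\otimes V$ to $D_i(U\otimes V)$ and intertwines $h$, all $e_j$, and $f_i$. Both factors commute with $h$. The Gaussian factor acts by
\[
x\mapsto x+\bar k_i^V,\qquad e_j^V\mapsto e_j^V-\la\alpha_j,\alpha_i\ra p,\qquad f_j^V\mapsto f_j^V+\la\alpha_j,\alpha_i\ra p .
\]
For $j\ne i$ it turns $e_j$ into $e_j^{U\otimes V}$, which commutes with $f_i^V+x+p$. With $s=x+p$, it turns $e_i$ and $f_i$ into
\begin{gather*}
(x+\bar k_i^U+\bar k_i^V)\bp e_i^U\bp\Bigl(k_i^U+\bigl((\bar k_i^V+s)\bp e_i^V\bigr)\Bigr),\\
(f_i^V+p)\bp(-x)\bp(-x-p).
\end{gather*}
Now conjugate by $\Phi(f_i^V+s)$. In the first line it fixes the first two terms and transforms the third by \eqref{sl2}. In the second line it removes the first term, by \eqref{boxplus}. The results are \eqref{D} and \eqref{f} for $D_i(U\otimes V)$.

Applying this $\ell$ times, we see that $W$ is an isomorphism of Borel modules that intertwines $f_{i_1}$.

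\step{3} It remains to show that a move $M$ in the first factor intertwines the operators $W$ of the two words. Then $W$ intertwines every $f_j$. Only the factors $W_l$ at the positions of the move matter. For the word $(i,j,i)$, move the Gaussian factors to the right:
\begin{align}\label{three}
W_3W_2W_1=\Phi(f_i^V+c_3)\,\Phi(f_j^V+c_2)\,\Phi(f_i^V+c_1)\;e^{-2\pi\ii\la h^V,\,(p_1+p_3)\alpha_i+p_2\alpha_j\ra}.
\end{align}
The last factor depends only on the total weight, which $M$ preserves.

Realize $V$ with a word beginning with $(i,j,i)$, and expand $f_i^V$ and $f_j^V$ by Lemma~\ref{lem:move}(i). By \eqref{exp}, the three dilogarithms become the product of all $\Phi(c_m+z_l)$ with $\alpha_{i_m}=\beta_l$. The factors are ordered first by decreasing $m$ and then by increasing $l$. If $m>m'$ and $l>l'$, then
\[
\{c_{m'}+z_{l'},\,c_m+z_l\}=\la\alpha_{i_{m'}},\alpha_{i_m}\ra-\la\beta_{l'},\beta_l\ra=0 .
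\]
So we may order the factors first by increasing $l$ instead. By \eqref{exp}, the product equals
\[
\Phi(z_1+C_j)\,\Phi(z_2+C_i)\,\Phi(z_3+C_j)\,\Phi(z_4+C_i)\,\Phi(z_5+C_j).
\]
The same computation for the word $(j,i,j)$, with the same $z_l$, gives the same expression in $\widetilde C_i$ and $\widetilde C_j$. By Lemma~\ref{lem:move}, $M$ carries one to the other. For non-adjacent $i,j$ the argument is identical, with Lemma~\ref{lem:move}(ii). Identities like \eqref{three} go back to \cite{KV}.
\end{proof}

\subsection{Comparison with the standard conventions}\label{app:conv}
The formulas of Section~\ref{sec:gen} that define $\cP_\lambda$ make sense for real $b$ and for any real form satisfying \eqref{form}. Take the symmetric form, and apply the canonical shift $x_l\to x_l-p_l/2$. Then \eqref{f}, \eqref{chain} and \eqref{M} become the generators of \cite[Section 3]{I3} and the unitary transformation of \cite{I3}, up to a Fourier transform, reversal of the word and exchange of $e_i$ with $f_i$. In this setting Proposition~\ref{prop:ip} is the independence of the reduced word proved there for irrational $b^2\in(0,1)$. It is also an instance of the theorem that trivial cluster transformations act by scalars \cite{FG,GS}.

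A general form differs from the symmetric one by a skew form $A$. Put $h_{>l}=\lambda+\sum_{m>l}p_m\alpha_{i_m}$. To pass from the symmetric form to the general one, conjugate by
\[
\exp\Bigl(\pi\ii\sum_lp_l\,A(\alpha_{i_l},h_{>l})\Bigr)
\]
and add $A(\alpha_i,h)/2$ to $e_i$ and $f_i$. This leaves $d$ and $d'$ in the same form, so it is compatible with the moves. On $U\otimes V$ one conjugates in addition by $e^{-\pi\ii A(h^U,h^V)}$. Thus the spaces of intertwiners do not depend on the form, up to unitary equivalence.

Finally, by \eqref{exp}, Proposition~\ref{prop:ip} is a set of identities between finite products of operators $\Phi_b(z)^{\pm1}$ and fixed unitary operators, where each $z$ is independent of $b$. We have \cite{FKV}
\[
\ln\Phi_b(x)=\int_{\R+\ii0}\frac{e^{-2\ii xw}}{4\sh(bw)\sh(w/b)}\,\frac{dw}w .
\]
This function is holomorphic in $b$ for $\operatorname{Re}b>0$ and bounded for $x\le0$, locally uniformly in $b$. By the inversion formula in \eqref{inversion}, $\Phi_b^{\pm1}$ is then locally uniformly bounded on all of $\R$. So both sides of each identity are holomorphic operator-valued functions of $b$, and the identities extend from real $b$ to $|b|=1$.

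\end{document}
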